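\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\U}{\mathfrak{U}}

\begin{document}

\title{The isomorphism problem for theories with a discrete order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable complete theory which defines an infinite discrete linear order has continuum many countable models. Tanovi\'c, who proved this, raised the question of whether such a theory must be Borel complete. We show that the answer is yes for every small theory. This is the case in which the count of models is not automatic.

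Following Calvert's treatment of real closed fields, we realize an arbitrary linear order as an order type of comparability classes. We also prove Borel completeness for expansions of $(\omega,<)$ and for theories which code finite sequences, among them all completions of $\mathsf{PA}^-$ and of $\mathsf{ZF}$. For the remaining theories with uncountably many types, the question is left open.
\end{abstract}
\maketitle

\section{Introduction}

Counting isomorphism types is a crude way to decide whether a class of countable structures can be classified. There are continuum many countable Archimedean real closed fields, but each is described by the set of cuts it fills. There are also continuum many countable graphs, and no such description of them is possible. Friedman and Stanley \cite{fs} made the distinction precise. Throughout, $T$ is a complete theory in a countable language.

\begin{dfn}
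We say that $T$ is \emph{Borel complete} if there is a Borel map $G\mapsto M(G)$, from graphs on $\omega$ to models of $T$ on $\omega$, such that $G\simeq G'$ if and only if $M(G)\simeq M(G')$.
\end{dfn}

By \cite{fs}, we may use countably infinite linear orders in place of graphs. In his study of computable fields, Calvert \cite{cal} carried linear orders into real closed fields as follows. Call two positive infinite elements comparable when each is bounded by a power of the other. The comparability classes are linearly ordered, their order type is an isomorphism invariant, and it can be prescribed at will. Invariants of this kind account for several known examples.

\begin{thm}
The following theories are Borel complete:
\begin{enumerate}
\item The theory of real closed fields \cite{cal}
\item Any o-minimal theory with a nonsimple type \cite{rs}
\item Any completion of Peano arithmetic \cite{ck}
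\item Any completion of $\mathsf{ZFC}$ \cite{ccd}
\end{enumerate}
\end{thm}

Rast \cite{rast} has also determined the complexity of every theory of linear orders with unary predicates. In all of these results, something is assumed about the whole structure. We would like to know whether one definable piece of it can suffice. A dense order cannot, since the theory of dense orders is $\aleph_0$-categorical. Call a linear order \emph{discrete} if each element but the last has an immediate successor and each element but the first has an immediate predecessor.

\begin{thm}[Tanovi\'c \cite{tan}]\label{count}
If some model of $T$ has a definable infinite discrete linear order, then $T$ has $2^{\aleph_0}$ countable models.
\end{thm}

Having $2^{\aleph_0}$ countable models is much weaker than Borel completeness. Even a non-Borel isomorphism relation is not enough \cite{url}. The following question is raised in \cite{tan}.

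\begin{Q}\label{q}
Is every such theory Borel complete?
\end{Q}

Recall that $T$ is \emph{small} if it has only countably many complete types over $\emptyset$, or equivalently over each finite set. A theory which is not small has continuum many countable models for trivial reasons, so the content of Theorem \ref{count} lies in the small case. We answer the question in that case, and in two others.

\begin{thm}\label{main}
The theory $T$ is Borel complete under any one of the following hypotheses:
\begin{enumerate}
\item $T$ is small, and some model has an infinite discrete linear order which is definable, or merely interpretable, with parameters.
\item $T$ is the theory of an expansion of $(\omega,<)$.
\item $T$ codes finite sequences (Definition \ref{codes}).
\end{enumerate}
\end{thm}

Part 3 extends the results of \cite{ck} and \cite{ccd} to arithmetic without induction and to set theory without choice. We do not settle Question \ref{q} in full. For a theory which is not small and falls under neither part 2 nor part 3, we have only the lower bound in Corollary \ref{lower}.

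Three things stand in the way of Calvert's argument when the rest of the structure is unknown. That structure might generate unwanted comparability classes. The model built around the order must be canonical, so that isomorphic orders give isomorphic models. Finally, the order may need parameters, which an isomorphism is free to move. Section 2 treats expansions of $(\omega,<)$, where only the first difficulty arises. Section 3 develops the tools for the first two, and section 4 uses them to prove the result on small theories. Section 5 treats arithmetic and set theory.

\section{Expansions of the Natural Numbers}

In a real closed field, comparability is measured by powers. Here we measure it by all definable functions. The lemma below is the construction behind Shelah's theorem on end extensions \cite{shelah}. The rest of the argument adapts Gaifman's minimal types \cite{gaif}, as used in \cite{ck}.

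\begin{thm}\label{omega}
If $\mathcal{A}=(\omega,<,\dots)$, then the theory $T$ of $\mathcal{A}$ is Borel complete.
\end{thm}

\begin{proof}
Least witnesses give $T$ definable Skolem functions.

\begin{lem}
Let $X\subseteq\omega$ be infinite and definable, and let $R(\bar y,x)$ be a formula. There is an infinite definable $X'\subseteq X$ such that, for each $\bar y$, the truth value of $R(\bar y,x)$ is eventually constant on $X'$.
\end{lem}

\begin{proof}
Order the tuples $\bar y$ first by their largest entries and then lexicographically. The $n$-pattern of $x$ is the list of truth values of $R(\bar y,x)$ for $\max\bar y\le n$. Among the $n$-patterns shared by infinitely many members of $X$, take the lexicographically least, and let $X_n$ be the set of members of $X$ which have it. The relation $x\in X_n$ is definable, and $X_{n+1}\subseteq X_n$. Put $X'=\{\min\{x\in X_n : x>n\} : n\in\omega\}$. This set is infinite, and is almost contained in each $X_n$.
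\end{proof}

Apply the lemma to each formula in turn, obtaining $X^0\supseteq X^1\supseteq\cdots$. For a model $M$ of $T$, put $R(\bar b,x)$ into $p|M$ if $M$ says that $R(\bar b,x)$ holds for all sufficiently large $x\in X^j$, where $X^j$ is the set obtained for $R$. This is a definition scheme for a complete type, and $p|M$ contains $x>b$ for every $b\in M$. Given a linear order $L$, take $(x_i)_{i\in L}$ with each $x_i$ realizing $p$ over the definable closure of its predecessors. Let $M(L)$ be the definable closure of the whole sequence. This is a model of $T$, its isomorphism type depends only on that of $L$, and its diagram is computable from $L$ and a fixed oracle.

Write $a\preceq b$ if $a\le f(b)$ for some $\emptyset$-definable function $f$, and call $a$ and $b$ comparable if $a\preceq b\preceq a$. Since $f$ may be taken monotone, $\preceq$ is transitive. If $i<j$, then $x_j\not\preceq x_i$. We claim that each nonstandard $c\in M(L)$ is comparable to some $x_i$.

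Write $c=f(\bar x,x_i)$, where the entries of $\bar x$ precede $x_i$, using as few members of the sequence as possible. Let $X^j$ be the set obtained for the formula $f(\bar y,x)=z$. In $\mathcal{A}$, each function $f(\bar y,\cdot)$ is either eventually constant on $X^j$ or tends to infinity on $X^j$. Call $\bar y$ good in the second case. If $\bar x$ were not good, then $c$ would be the eventual value, which is definable from $\bar x$. So $\bar x$ is good, and it follows that $c$ exceeds every entry of $\bar x$. Let $h(z)$ be the greatest $x\in X^j$ such that $f(\bar y,x)\le z$ for some good $\bar y$ with entries at most $z$, or $0$ if there is none. This defines a total function in $\mathcal{A}$, and $x_i\le h(c)$. On the other hand, $c\le\max\{f(\bar y,x_i) : \max\bar y\le x_i\}$. This proves the claim.

The comparability classes of $M(L)$ therefore have order type $1+L$, so $M(L)$ determines $L$.
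\end{proof}

\section{Pseudofinite Orders}

A general discrete order has no least element principle. We can recover one by passing to a limit of finite intervals. From now on we work in a large saturated model $\U$ of $T^{eq}$, so that interpretable orders are included.

\begin{dfn}
Let $D_v$ be a linear order defined with the parameter $v$. We call it \emph{pseudofinite} if each formula satisfied by $v$ is satisfied by some $v'$ for which $D_{v'}$ is a finite linear order.
\end{dfn}

An infinite discrete order has arbitrarily long finite intervals, so by compactness it gives rise to an infinite pseudofinite order. Fix such an order $D=D_v$.

\subsection{Least Relations}

Order $D^k$ lexicographically. Compare two subsets of $D^k$ at the first tuple where they differ. The following statements hold in finite orders and are first-order for each choice of formula. They therefore hold in $D$, for definitions with arbitrary parameters from $\U$.
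\begin{enumerate}
\item Every nonempty definable subset of $D^k$ has a least and a greatest element.
\item Every nonempty definable family of subsets of $D^k$ has a least member.
\end{enumerate}
The first allows induction along any definable subset of $D$. The second will let us build a model around $D$ without disturbing it.

\begin{lem}\label{least}
Let $A$ be a set containing $v$, and let $\theta(y)$ be a consistent formula over $A$.
\begin{enumerate}
\item For each formula $R(\bar x,y)$ over $A$, there is a realization $b$ of $\theta$ such that $R(D^k,b)$ is definable over $A$.
\item Suppose that $\theta$ is complete over $A$ and is realized by $b$. Then every relation on $D$ definable over $Ab$ is definable over $A$, and $\theta$ is complete over $A\cup D$. If $b\in D$, then $b\in\dcl(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The least member of the family $\{R(D^k,b) : \theta(b)\}$ is definable over $A$. This proves the first part. That $R(D^k,y)$ equals this least member is a formula over $A$ consistent with $\theta$. If $\theta$ is complete, it holds of every realization. Thus all realizations define the same relations on $D$, and these are definable over $A$. For the last assertion, consider the relation $x=b$.
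\end{proof}

\subsection{Minimal Suborders}

Assume for the rest of this section that $T$ is small. The passage to a minimal ordered set over parameters goes back to \cite{shelah}; see also \cite{tan}.

The space of complete types over $v$ concentrating on $D$ is countable, compact, and infinite. Hence some non-isolated point has a neighborhood in which all other points are isolated. Let $X\subseteq D$ be the infinite set defined by such a neighborhood. By Lemma \ref{least}, each isolated type has just one realization. By compactness, then, \emph{every $v$-definable subset of $X$ is finite or cofinite.}

The induced order on $X$ is discrete and has endpoints. We write $x+n$ for the $n$th successor of $x$ in $X$. The \emph{class} of $x$ is the set of elements at finite distance from it. For a finite tuple $\bar a$ from $X$, let $\cl(\bar a)$ be the union of the two end classes and the classes of the entries of $\bar a$. A \emph{gap} of $\bar a$ is a maximal convex subset of $X(\U)$ disjoint from $\cl(\bar a)$.

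The next proposition shows that no definable function leads from given classes to a new one, so that these are the right comparability classes. We use the theorem of Pillay and Steinhorn \cite{ps3} that any structure elementarily equivalent to an o-minimal structure is o-minimal, whether or not the order is dense. The remainder is a version of their analysis of discrete o-minimal structures \cite{psd}, which we prove in the form we need.

\begin{prop}\label{pure}
Let $\bar a$ be a finite tuple from $X$.
\begin{enumerate}
\item We have $\dcl(v\bar a)\cap X=\cl(\bar a)$.
\item Each $v\bar a$-definable subset of $X$ is a finite union of intervals with endpoints in $\cl(\bar a)$.
\item The type of $\bar a$ over $v$ is determined by the order and the finite distances among its entries and the endpoints of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Give $X$ all of its $v$-definable relations. If $a\in X$ is definable over $v$, then $\{x : x<a\}$ is finite or cofinite. So $\dcl(v)\cap X$ is the set $X_0=\cl(\emptyset)$, of order type $\omega+\omega^*$. Least witnesses show that $X_0$ is an elementary substructure of $X$. All of its elements are definable, so its definable subsets are finite or cofinite. Thus $X_0$ is o-minimal, and by \cite{ps3} so is $X$.

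It follows that, for any given $\bar a$, assertion 1 implies assertion 2. It then also implies that all elements of a gap of $\bar a$ have the same type over $v\bar a$. Adding one class at a time, we see that assertion 1 for tuples meeting at most $k$ non-end classes implies assertion 3 for such tuples. We prove assertion 1 by induction on $k$. The case $k=0$ is done.

Let $\bar a=(a_1<\dots<a_k)$ lie in distinct non-end classes, and let $c$ lie in a gap $G$ of $\bar a$. Let $f:X\to X$ be definable over $v\bar a$, with $f(c)$ in a gap $G'$ of $\bar a$. We must show that $f(c)$ is in the class of $c$. Any formula over $v\bar a$ true of $c$ holds throughout some interval $[u,w]\supseteq G$, with $u$ and $w$ in the two classes bordering $G$. We shrink this interval as needed.

If $f(c+1)=f(c)$, then $f$ is constant on such an interval. Then $f(c)=f(u)\in\cl(\bar a)$, a contradiction. So $f$ is strictly monotone on $[u,w]$. Its image contains $G'$ by assertion 2, and therefore $f(c+1)=f(c)\pm1$. After shrinking, $f(x+1)=f(x)\pm1$ throughout $[u,w]$, with a fixed sign. Thus $f$ is a bijection from $[u,w]$ onto an interval. It sends $G$ into $G'$, and it sends the remaining points $u+n$ and $w-n$ into $\cl(\bar a)$. Hence $f(u)$ and $f(w)$ lie in the two classes bordering $G'$.

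Suppose that $G'\ne G$. Each of $u$, $w$, $f(u)$, $f(w)$ is a fixed translate of some $a_i$ or of an endpoint of $X$. That $f$ is a bijection between the two intervals is therefore a formula about $\bar a$ over $v$. By assertion 3 and compactness, it holds of every increasing $k$-tuple whose entries are sufficiently far from one another and from the endpoints. Choose such a tuple in $X_0$, placing the entries below $G$ in the first class and those above $G$ in the last. The interval corresponding to $G$ is then infinite, and the one corresponding to $G'$ is finite. This is impossible.

So $G'=G$. If $f$ is decreasing, then $x\le f(x)$ holds for every $x=u+n$ and fails for every $x=w-n$. The greatest $x\in[u,w]$ with $x\le f(x)$ then lies in $G$ and is definable over $v\bar a$, contrary to the induction hypothesis. Hence $f$ is increasing. Now $f(u)=u+n$ for some integer $n$, and so $f(c)=c+n$.
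\end{proof}

\section{Small Theories}

We can now prove the main part of Theorem \ref{main}.

\begin{thm}\label{small}
If $T$ is small and interprets an infinite discrete linear order, with parameters, then $T$ is Borel complete.
\end{thm}

We keep $v$ and $X$ as in the previous section. The first step is to build a canonical model in which the classes of $X$ have a given order type. The second is to see how much of that order type survives when $v$ is forgotten.

\subsection{Construction of the Models}

Let $L$ be a nonempty countable linear order. Choose $Y\subseteq X(\U)$ consisting of the two end classes and of further classes ordered like $L$. By Proposition \ref{pure}, the type of $Y$ over $v$ depends only on $L$, and $\dcl(vY)\cap X=Y$.

\begin{prop}\label{model}
There is a countable model $M(L)$ which contains $vY$ and is atomic over it, and $X(M(L))=Y$. If $L\simeq L'$, then $M(L)\simeq M(L')$. A copy of $M(L)$ can be computed uniformly from $L$ and a fixed oracle.
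\end{prop}

\begin{proof}
A consistent formula over $vY$ uses only a finite tuple $\bar a$ from $Y$. Since $T$ is small, it is implied by a formula complete over $v\bar a$. By Lemma \ref{least}, that formula remains complete over $vY$. So the isolated types over $vY$ are dense in every arity, and there is a countable atomic model over $vY$, unique up to isomorphism over $vY$. An element of $X$ with isolated type over $vY$ lies in $\dcl(vY)$, again by Lemma \ref{least}, and hence in $Y$. An isomorphism $L\to L'$ gives an elementary map $vY\to vY'$, which extends to the atomic models.

Present $Y$ as $\omega+\mathbb{Z}\cdot L+\omega^*$. The type of a finite $\bar a\subseteq Y$ over $v$ is specified by finitely much data about order and distance, computable from $L$. Let $Z$ be an oracle which, given these data, decides the type of $\bar a$ and tells which formulas are complete over $v\bar a$. The usual Henkin construction of an atomic model, always taking the first suitable complete formula, is then computable from $Z$ and $L$.
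\end{proof}

\subsection{Removing the Parameter}

An isomorphism $M(L)\simeq M(L')$ need not preserve $v$, so we cannot expect it to give $L\simeq L'$. It gives almost as much.

\begin{prop}\label{pieces}
If $M(L)\simeq M(L')$, then $L'$ is a union of finitely many convex sets, each isomorphic or anti-isomorphic to a convex subset of $L$.
\end{prop}

\begin{proof}
Identify the two models with a single $M\prec\U$. It contains two tuples $v$ and $v'$ of the same type, which define sets $X$ and $X'$. The non-end classes of $X(M)$ are ordered like $L$, and those of $X'(M)$ like $L'$. Moreover, $M$ is atomic both over $vX(M)$ and over $v'X'(M)$.

Choose a finite $\bar a'\subseteq X'(M)$ such that $\tp(v/v'\bar a')$ is isolated, and put $e=vv'\bar a'$. Then choose a finite $\bar a\subseteq X(M)$ such that $\tp(e/v\bar a)$ is isolated. By Lemma \ref{least}, each $e$-definable relation on $X'$ is definable over $v'\bar a'$, and each $e$-definable relation on $X$ is definable over $v\bar a$.

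The finitely many gaps of $\bar a'$ cover all but finitely many classes of $X'$. It is enough to treat a single gap $G\subseteq X'(\U)$ which meets $M$. By Proposition \ref{pure}, all elements of $G$ have the same type over $e$, and so do all increasing pairs taken from different classes of $G$.

\begin{lem}
There is an $e$-definable function $\pi$ into $X$ which is injective on an $e$-definable interval $N\supseteq G$, with endpoints in the classes bordering $G$. It takes points from different classes of $G$ to different classes of $X$, and it either preserves the order of all such pairs or reverses it for all of them.
\end{lem}

\begin{proof}
Take $c\in G\cap M$. Its type over $eX(M)$ is isolated. By Lemma \ref{least}, applied to $D_{v'}$, we have $c=g(\bar x)$ for an $e$-definable partial function $g$ and a tuple $\bar x$ from $X$. Send each point in the image of $g$ to its lexicographically least preimage. This is an $e$-definable injection into some $X^k$. Its domain contains $c$, and hence all of $G$. Let $\pi$ be a coordinate which is not constant on $G$.

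Suppose that $\pi(d)=\pi(c)+n$ for some integer $n$ and some $c<d$ from different classes of $G$. The same equation then holds for all such pairs. Three classes give $2n=n$, so $n=0$ and $\pi$ is constant on $G$, a contradiction. Thus different classes go to different classes. The assertion about order holds because all these pairs have the same type.

Next suppose that $\pi(c)=\pi(c+n)$ with $c\in G$ and $n>0$. The fiber of $\pi$ through $c$ then contains $c+mn$ for every $m\in\omega$. This fiber is definable over $v'\bar a'c$, so it is a finite union of intervals with endpoints in $\cl(\bar a'c)$. It must therefore meet a later class of $G$, which we have just excluded. So $\pi$ is injective on $G$, and compactness supplies $N$.
\end{proof}

If $c$ and $d$ lie in the same class of $G$, then $\pi(d)\in\dcl(e,\pi(c))$ by injectivity. Proposition \ref{pure} gives $\pi(d)\in\cl(\bar a,\pi(c))$. So the image of a class of $G$ meets at most one class outside $\cl(\bar a)$. By the lemma, only finitely many classes of $G$ have images meeting $\cl(\bar a)$. Every other class of $G$ is mapped into a single class of $X$.

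The set $\pi(N)$ is a finite union of intervals with endpoints in $\cl(\bar a)$. Let $\mathcal{C}$ be the set of classes of $X(M)$ outside $\cl(\bar a)$ which meet it. Then $\mathcal{C}$ is a finite union of convex subsets of $L$. The points of $N\setminus G$ are definable over $e$, so $\pi$ sends them into $\cl(\bar a)$. Each class in $\mathcal{C}$ is therefore contained in $\pi(G\cap M)$.

We conclude that $\pi$ induces a monotone bijection from a cofinite set of the classes of $G\cap M$ onto a cofinite subset of $\mathcal{C}$. The latter is again a finite union of convex subsets of $L$. Take their preimages, cut these at the finitely many omitted classes, and make each omitted class a piece by itself. This gives the required decomposition.
\end{proof}

It remains to code linear orders so that they survive this loss. A similar precaution against parameters is taken in \cite{rs}.

\begin{proof}[Proof of Theorem \ref{small}]
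Let $\eta$ be the order type of the rationals. For a countably infinite linear order $J$, put
\[
B(J)=\eta+3+\eta+\sum_{j\in J}(\eta+2+\eta)+\eta+4,
\]
and let $J^{\dagger}$ be the sum of $\omega$ copies of $B(J)$. Call a maximal finite convex set with $n$ elements an $n$-block. In $J^{\dagger}$, the $2$-blocks between a $3$-block and the next $4$-block on its right are ordered like $J$. There are no $2$-blocks between a $3$-block and the nearest $4$-block on its left.

The map $J\mapsto M(J^{\dagger})$ is Borel and respects isomorphism, by Proposition \ref{model}. Suppose that $M(J^{\dagger})\simeq M(K^{\dagger})$. One of the pieces given by Proposition \ref{pieces} contains a final segment of $K^{\dagger}$, and so contains three consecutive copies of $B(K)$. Its map onto a convex subset of $J^{\dagger}$ takes the blocks of the middle copy to blocks of the same sizes. Since $K$ is nonempty, the map cannot reverse order. It therefore induces an isomorphism $K\simeq J$.
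\end{proof}

Shelah \cite{shelah} proved that a theory with Skolem functions and an infinite linear order has continuum many countable models. Here too the small case is the substantial one, and we can strengthen it.

\begin{cor}
A small theory with definable Skolem functions and an infinite definable linear order is Borel complete.
\end{cor}

\begin{proof}
Name the parameters of the order. Each isolated type is realized by a definable element, so the argument of section 3 gives an infinite definable subset $X$ of the order whose definable subsets are finite or cofinite. In the model $\dcl(\emptyset)$, each point of $X$ has finitely many predecessors or finitely many successors in $X$. Thus $X$ has arbitrarily long finite intervals. By compactness, the original theory defines an infinite pseudofinite order with parameters, and Theorem \ref{small} applies.
\end{proof}

Let $=^+$ be the relation on sequences of reals of having the same range. Marker \cite{marker} showed that $=^+$ is Borel reducible to isomorphism of countable models of any theory which is not small. Together with Theorem \ref{small}, this improves Theorem \ref{count} with no additional hypothesis.

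\begin{cor}\label{lower}
If $T$ defines an infinite discrete linear order, then $=^+$ is Borel reducible to isomorphism of countable models of $T$.
\end{cor}

\section{Arithmetic and Set Theory}

We turn to theories at the opposite extreme, in which there may be no minimal set at all. What replaces it is the ability to carry out finite combinatorics inside the theory.

\begin{dfn}\label{codes}
We say that $T$ \emph{codes finite sequences} if the following are definable without parameters: a linear order $D$, possibly on imaginaries, with an initial segment of type $\omega$; and a function $(s,i)\mapsto(s)_i$, for $i\in D$, such that for all $n\in\omega$ and all $a_0,\dots,a_n$ there is some $s$ with $(s)_i=a_i$ for $i\le n$.
\end{dfn}

Every completion of $\mathsf{ZF}$ has this property, as does every completion of second-order arithmetic. So does every completion of $\mathsf{PA}^-$, the theory of nonnegative parts of discretely ordered rings, since Je\v{r}\'abek \cite{jer} proved that theory sequential. No induction is assumed in the definition.

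\begin{thm}\label{seq}
If $T$ codes finite sequences, then $T$ is Borel complete.
\end{thm}

\begin{proof}
We will find a type whose realizations in our models are exactly the generators, so that no classes need be collapsed. The use of finite Ramsey theory on a set of nonstandard size is familiar from Abramson and Harrington \cite{ah}. The additional point here is to make the parameter recognizable.

Identify the initial segment of $D$ with $\omega$, and write $D_v=\{x\in D : x\le v\}$. By iterating the coding function, we can code every function on $D_n^k$, and every subset of it, uniformly for $n\in\omega$. Thus second-order quantification over $D_n$ can be expressed by a formula in $n$ which is correct for standard $n$. In particular, we may compare cardinalities, make lexicographically least choices, and carry out recursions inside $D_n$.

A \emph{condition} is a $\emptyset$-definable family of sets $X_v\subseteq D_v$ such that the sizes $|X_n|$, for $n\in\omega$, are unbounded. A condition $X'$ \emph{refines} $X$ if $X'_n\subseteq X_n$ for all $n\in\omega$.

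\begin{lem}\label{refine}
Let $k\ge1$. Let $\varphi(v,x_1,\dots,x_k)$ be a formula, and let $t(v,x_1,\dots,x_k)$ be a $\emptyset$-definable function with values in $D_v$. Every condition $X$ has a refinement $X'$ such that, as $n$ ranges over $\omega$ and $\bar x$ over increasing $k$-tuples from $X'_n$, the following hold:
\begin{enumerate}
\item The truth value of $\varphi(n,\bar x)$ is constant.
\item If $t(n,\bar x)\in X'_n$, then $t(n,\bar x)$ is an entry of $\bar x$.
\item If $t(n,\bar x)<n$, then $X'_{t(n,\bar x)}$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
Each property passes to refinements, so we may arrange them one at a time.

For each truth value, take the lexicographically least among the largest subsets of $X_n$ on which $\varphi$ has that value. By Ramsey's theorem, one of the two resulting families has unbounded sizes. This gives property 1.

For property 2, similarly take the least among the largest subsets of $X_n$ which have it. If $|X_n|=N$, a random $m$-element subset fails to have it with probability at most $m^{k+1}/(N-k)$. So these subsets have unbounded sizes.

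For property 3, suppose first that for some $m\in\omega$ there are arbitrarily large subsets of the sets $X_n$ on which $t(n,\cdot)$ is constantly $m$. Refine to such subsets as before, and make $X'_m$ empty. Suppose instead that there is no such $m$. By Ramsey's theorem, for each finite $F\subseteq\omega$ and each $j$, there are arbitrarily large $n$ such that $X_n$ has a $j$-element subset on which $t(n,\cdot)$ takes no value in $F$. Recursively, let $n_j$ be the least such $n$ above $n_0,\dots,n_{j-1}$, for $F=\{n_0,\dots,n_{j-1}\}$. Let $X'_{n_j}$ be the least such subset, and let all other $X'_n$ be empty. The recursion up to $n$ takes place inside $D_n$, so $X'$ is given by a formula.
\end{proof}

Apply the lemma to all pairs $(\varphi,t)$ in turn, obtaining a descending sequence of conditions $X^j$. Let $p_k(v,x_1,\dots,x_k)$ consist of the formulas which, for some $j$, hold of all $(n,\bar x)$ with $n\in\omega$ and $\bar x$ increasing from $X^j_n$. These are complete types, compatible under passage to subtuples of $\bar x$. Let $q$ be their common restriction to $v$, and fix $v$ realizing $q$. Every formula true of all standard $n$ is true of $v$. In particular, $D_v$ is pseudofinite.

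For a formula $R(\bar x,y)$, consider the partial type over $v$ saying that $R(D_v^k,y)$ differs from each $v$-definable relation. By the first part of Lemma \ref{least}, no consistent formula over $v$ implies it. The omitting types theorem therefore gives a countable model $M_0\ni v$ in which every relation on $D_v$ definable with parameters is definable over $v$. The types $p_k$ consequently extend uniquely to complete types over $M_0$. Given a countably infinite linear order $L$, take $(x_i)_{i\in L}$ whose increasing tuples realize these types. Let $M(L)$ be the definable closure of $M_0\cup\{x_i : i\in L\}$.

We check that $M(L)$ is a model. Let $\psi(y,\bar u)$ be a formula over $M_0$. There is some $s\in M_0$ coding a function on $D_v^k$ which selects a witness $y$ for each $\bar u$ that has one. Indeed, the corresponding statement, quantified over the parameters of $\psi$, holds for every standard $n$, and hence for $v$. Evaluating this function at tuples of the $x_i$ verifies the Tarski--Vaught test. The isomorphism type of $M(L)$ depends only on that of $L$, and its diagram is computable from $L$ and a fixed oracle.

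An element $c$ of $D_v$ in $M(L)$ is the value of an $M_0$-definable function $D_v^k\to D_v$ at an increasing tuple $\bar x$ of generators. By the choice of $M_0$, we may write $c=t(v,\bar x)$ with $t$ definable over $\emptyset$. Let $X^j$ be a condition obtained for $t$. Properties 2 and 3 of Lemma \ref{refine} hold at $v$, since they hold at every standard $n$. If $(v,c)$ realizes $p_1$, then $c\in X^j_v$, so $c$ is one of the $x_i$. If $c<v$, then $X^j_c$ is empty, so $c$ does not realize $q$.

Thus $v$ is the least realization of $q$ in $M(L)$, and the elements $c$ for which $(v,c)$ realizes $p_1$ are ordered like $L$. Any isomorphism $M(L)\simeq M(L')$ therefore induces an isomorphism $L\simeq L'$.
\end{proof}

Theorems \ref{omega}, \ref{small}, and \ref{seq} together give Theorem \ref{main}. In each case the model is computed from the linear order and a fixed oracle $Z$. So the isomorphism problem for the $Z$-computable models of $T$, in the sense of \cite{gk,cal}, is $\Sigma^1_1(Z)$ complete.

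Smallness was used twice in the proof of Theorem \ref{small}: to find the minimal set $X$, and to find complete formulas over finite subsets of it. A positive answer to Question \ref{q} in full by this method would need substitutes for both.

\end{document}
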